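\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Swan}{\mathsf{Swan}}
\newcommand{\Wild}{\mathsf{Wild}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Ql}{\overline{\mathbb{Q}_\ell}}
\newcommand{\geo}{\mathrm{geom}}
\newcommand{\CSP}{\textup{(\textbf{S+})}}

\begin{document}

\title[A short proof of condition (S+)]{A short proof of condition (S+) for Kloosterman and hypergeometric sheaves}
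\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katz and Tiep proved that primitive Kloosterman and hypergeometric sheaves satisfy condition \CSP, apart from exceptions in ranks $4$, $8$, and $9$. We give a short proof, which plays the Euler--Poincar\'e formula against the inequality of arithmetic and geometric means.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Harbater's solution \cite{Har} of Abhyankar's conjecture tells us which finite groups are monodromy groups of local systems on $\G_m/\overline{\F_p}$, but it does not exhibit the local systems. Hypergeometric sheaves are a source of explicit examples, and in \cite{KT1} Katz and Tiep asked which groups they produce. Their answer starts from the theorem that most primitive hypergeometric sheaves satisfy condition \CSP. The substance of this theorem is that the monodromy representation is neither tensor decomposable nor tensor induced. By the work of Guralnick and Tiep \cite[Proposition 2.8]{GT}, the geometric monodromy group is then finite and almost quasisimple, or is a finite extraspecial normalizer, or has a simple identity component acting irreducibly.

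In \cite{KT1} the theorem is stated in four parts, Theorems 1.7, 1.9, 1.11, and 1.12, under various hypotheses on the rank $D$ and on the dimension $W$ of the wild part at $\infty$. The proof treats Kloosterman sheaves apart from the others, and the case $p\mid D$ apart from the case $p\nmid D$. It lifts the tensor factors to local systems, and relies on a local indecomposability theorem of Katz, Rojas-Le\'on, and Tiep \cite[\S10]{KRLT}. Its hardest case needs an analysis of solvable linear groups, involving the O'Nan--Scott theorem and primitive prime divisors. Katz and Tiep later removed the hypotheses on $W$ for $D\neq 4,8,9$ \cite[Theorem 5.2.9]{KT2}, and in a separate paper \cite{KT3} they settled the three remaining ranks.

Here we prove one statement, Theorem \ref{main}, which contains the four theorems of \cite{KT1} and the theorem just quoted from \cite{KT2}. We use no result of \cite{KRLT,KT1,KT2,KT3}. Besides elementary character theory, we need only the standard facts about local systems on $\G_m$ listed in \S1B.

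The idea is as follows. Suppose that the monodromy permutes transitively the factors of $V=A_1\otimes\cdots\otimes A_n$, each of dimension $d$, and that wild inertia fixes each factor. Let $w$ be the dimension of the wild part of $\bigoplus_i\End(A_i)$. The Euler--Poincar\'e formula bounds $w$ from below, and averaging traces over wild inertia bounds it from above:
$$(d-1)\,W\ \le\ w\ \le\ \frac{n}{d^{\,n-2}}\,W.$$
Now $W$ cancels, and only four pairs $(d,n)$ survive. The same two bounds dispose of tensor decompositions.

Several ingredients come from earlier work. The use of the trace zero endomorphisms of a tensor factor goes back to \v{S}uch \cite[Proposition 12.1]{Such}, and appears throughout \cite[\S\S2--3]{KT1}. The slope bound for the permutation action on the factors is taken from the proof of \cite[Lemma 3.2]{KT1}. Bounding an adjoint Swan conductor from below by inertia invariants is a familiar step in the study of rigidity; see \cite{FG} and \cite[\S5]{HNY}. Traces are averaged over wild inertia, for another purpose, in \cite[Proposition 7.2]{KT1}. What we add is the comparison in Lemma \ref{upper}, and the observation that it combines with Lemma \ref{lower} to eliminate $W$. We do not revisit the classification of finite monodromy groups in the later sections of \cite{KT1}, nor the determination in \cite{KT3} of the individual sheaves that fail \CSP.

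\section{The setting and the main theorem}

\subsection*{1A. Condition (S+)}
Fix primes $p\neq\ell$. Representations are finite-dimensional over $\Ql$, which we identify with $\C$ in order to speak of real parts and absolute values.

Let a group $\Gamma$ act on $V$, and consider factorizations
\begin{equation}\label{fact}
V=A_1\otimes\cdots\otimes A_n,\qquad n\ge2,\quad d_i:=\dim A_i\ge 2.
\end{equation}
We call $V$ \emph{tensor decomposable} if, for some factorization with $n=2$, the image of $\Gamma$ lies in $\GL(A_1)\otimes\GL(A_2)$. We call it \emph{tensor induced} if, for some factorization with all $d_i$ equal, the image lies in $(\bigotimes_i\GL(A_i))\rtimes\mathsf{S}_n$. In neither case are the $A_i$ required to carry linear actions. Condition \CSP\ asks that $V$ be irreducible, primitive, not tensor decomposable, and not tensor induced, and that $\det V$ have finite order. If $\Gamma$ satisfies it, then clearly so does the Zariski closure of its image, and that closure has finite center by Schur's lemma.

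Given \eqref{fact}, we regard $E_i:=\End(A_i)$ as a subalgebra of $\End(V)=\bigotimes_iE_i$, and write $E_i^0$ for its trace zero part. The sum of the $E_i^0$ inside $\End(V)$ is direct. In both situations above, $\Gamma$ permutes the $E_i$ by conjugation.

\subsection*{1B. Standard facts on hypergeometric sheaves}
We identify lisse $\Ql$-sheaves on $\G_m/\overline{\F_p}$ with continuous representations of $\pi_1:=\pi_1(\G_m/\overline{\F_p})$. The inertia and wild inertia groups are $I(0)\rhd P(0)$ and $I(\infty)\rhd P(\infty)$. Slopes and Swan conductors are always taken at $\infty$. For a representation $M$ of $P(\infty)$, put
$$w(M):=\dim M-\dim M^{P(\infty)}.$$

Throughout the paper,
$$\sH=\sH yp_\psi(\chi_1,\ldots,\chi_D;\rho_1,\ldots,\rho_m)$$
is a hypergeometric sheaf of type $(D,m)$ with $D>m\ge0$. Here $\psi$ is a nontrivial additive character of a finite field of characteristic $p$, the $\chi_i$ and $\rho_j$ are multiplicative characters of that field, and $\chi_i\neq\rho_j$ for all $i,j$. Kloosterman sheaves are the case $m=0$. We write $V$ for the representation of $\pi_1$ given by $\sH$, and set
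$$W:=D-m,\qquad Q:=\text{the image of $P(\infty)$ in }\GL(V).$$
The geometric monodromy group $G_\geo$ is the Zariski closure of the image of $\pi_1$. We use the following facts.

\begin{enumerate}[(F1)]
\item The representation $V$ is irreducible of dimension $D$. At $0$ it is tame, with composition factors the $\chi_i$. At $\infty$ it is $V^Q\oplus\Wild$, where $\dim V^Q=m$ and all slopes of $\Wild$ equal $1/W$ \cite[8.4.2]{Ka-ESDE}. Thus $w(V)=W$.

\item On any continuous representation $M$ of $I(\infty)$, the group $P(\infty)$ acts through a finite $p$-group. Moreover $M$ is a direct sum of subrepresentations having one slope each, the part of slope $0$ being $M^{P(\infty)}$. The sum $\Swan(M)$ of the slopes, with multiplicity, is an integer. For $x\ge0$, all slopes are $\le x$ if and only if the ramification groups $I(\infty)^{(y)}\le P(\infty)$, $y>x$, act trivially \cite[1.1--1.10]{Ka-GKM}.

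\item If $M$ is lisse on $\G_m$ and tame at $0$, then $h^1_c(\G_m,M)-h^2_c(\G_m,M)=\Swan(M)$, and $h^2_c(\G_m,M)$ is the dimension of the $\pi_1$-coinvariants of $M$ \cite[Chapter 2]{Ka-GKM}.

\item The group $I(0)/P(0)$ and the largest quotient of $\pi_1$ that is tame at $0$ and $\infty$ are both procyclic, of order prime to $p$. Each of $I(0)$ and $I(\infty)$ maps onto that quotient, since the connected tame covers of $\G_m$ are the Kummer covers.

\item If $W=W_0p^a$ with $p\nmid W_0$, then $\Wild$ is the sum of $W_0$ pairwise non-isomorphic irreducible $Q$-modules of dimension $p^a$ \cite[1.14]{Ka-GKM}. So if $Q$ is abelian, then $p\nmid W$ and no nontrivial character of $Q$ occurs twice in $V$.
\end{enumerate}

Fact (F5) will be needed only in ranks $4$, $8$, and $9$. By (F1) and (F2), a representation $M$ of $\pi_1$ that factors through the image of $\pi_1$ in $\GL(V)$ has all slopes $\le 1/W$. For such an $M$ we therefore have
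\begin{equation}\label{slope}
\Swan(M)\le w(M)/W.
\end{equation}

\subsection*{1C. Statement of the theorem}

\begin{thm}\label{main}
Suppose that $(D,m)$ and $p$ do not appear together in a column of the following table.
$$\begin{array}{c|cccccccc}
(D,m)&(4,0)&(4,1)&(4,2)&(4,3)&(8,0)&(8,2)&(9,1)&(9,3)\\ \hline
p&\ge3&2&\ge3&2&2&\ge5&3&\ge5
\end{array}$$
Then $\sH$ is neither tensor decomposable nor tensor induced. If moreover $\sH$ is primitive, then $(\pi_1,V)$ and $(G_\geo,V)$ satisfy \CSP.
\end{thm}

In particular, every primitive $\sH$ of rank $D\ne4,8,9$ satisfies \CSP, which is \cite[Theorem 5.2.9]{KT2}. The statements of \cite{KT1} are collected in the next corollary. Part (a) is Theorem 1.7 there, part (b) is Theorem 1.11, which includes Theorem 1.9, and part (c) is Theorem 1.12.

\begin{cor}\label{KT}
A primitive $\sH$ satisfies \CSP\ in each of the following cases.
\begin{enumerate}[\rm(a)]
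\item $m=0$, $D\ge2$, $D\neq4$, and $(D,p)\neq(8,2)$.
\item $m>0$, $D\ge4$, $p\nmid D$, and one of the following holds, where $p_0$ is the least prime factor of $D$:
\begin{itemize}
\item $D=p_0$;
\item $D=4$ and $W=3$, or $D=8$ and $W>6$;
\item $D=p_0^2>4$ and $W>2p_0$;
\item $D\notin\{p_0,p_0^2,8\}$ and $W>D/p_0$.
\end{itemize}
\item $m>0$, $D>4$, $p\mid D$, $W>2(D-1)/3$, $(D,p)\neq(8,2)$, and $(D,m,p)\neq(9,1,3)$.
\end{enumerate}
\end{cor}

\begin{proof}
The two columns with $m=0$ are excluded in (a). The columns with $m>0$ and $p\nmid D$ have $(D,W)=(4,2)$, $(8,6)$, or $(9,6)$, and are excluded in (b). The only column with $m>0$, $D>4$, and $p\mid D$ has $(D,m,p)=(9,1,3)$, and is excluded in (c).
\end{proof}

In (b) we have read \cite[Theorem 1.11]{KT1} with rank $8$ governed by its own clause $W>6$, and not by the general clause $W>D/p_0$. This is the form in which it is proved in \cite[Proposition 3.4]{KT1}, and tensor induced sheaves of type $(8,2)$ do exist \cite[10.8.1]{Ka-ESDE}.

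\section{Tensor decompositions}

\subsection*{2A. Two inequalities}
Fix a factorization \eqref{fact} of $V$. The first inequality says that the wild proportion of $V$ is at least the mean of the wild proportions of the $E_i$.

\begin{lem}\label{upper}
Suppose that $Q\le\bigotimes_i\GL(A_i)$. Then
$$\frac1n\sum_{i=1}^n\frac{w(E_i)}{d_i^2}\le\frac WD.$$
If equality holds, then $\Tr(g|V)/D=\Tr(g|E_i)/d_i^2$ for all $g\in Q$ and all $i$, and for $n>2$ this common value is $0$ or $1$.
\end{lem}

\begin{proof}
Let $g=g_1\otimes\cdots\otimes g_n\in Q$ have order $N$. Each $g_i^N$ is scalar, so by moving scalars between the factors we may assume that $g_i^N=1$ for all $i$. Put $t_i:=|\Tr(g_i)|/d_i\in[0,1]$ and $t:=t_1\cdots t_n$. Then $|\Tr(g|V)|/D=t$ and $\Tr(g|E_i)/d_i^2=t_i^2$. The inequality of arithmetic and geometric means gives
$$\frac{\mathrm{Re}\,\Tr(g|V)}{D}\le t\le t^{2/n}\le\frac1n\sum_i t_i^2=\frac1n\sum_i\frac{\Tr(g|E_i)}{d_i^2}.$$
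For any nonzero $Q$-module $M$, the mean of $\Tr(g|M)/\dim M$ over $Q$ is $1-w(M)/\dim M$. So averaging over $Q$ gives the stated inequality. If it is an equality, then the displayed inequalities are equalities for every $g$. This means that $\Tr(g|V)/D=t=t^{2/n}=t_i^2$ for all $i$, which for $n>2$ forces $t\in\{0,1\}$.
\end{proof}

The second inequality is global, and goes in the other direction.

\begin{lem}\label{lower}
Suppose that $\pi_1$ permutes the $E_i$. Let $L$ be the sum of the $E_i^0$ over one orbit, and let $d$ be the common value of $d_i$ on this orbit. Then
$$d-1\le\Swan(L)\le w(L)/W.$$
\end{lem}

\begin{proof}
The upper bound is \eqref{slope}. Since $V$ is irreducible and the elements of $L$ have trace zero, $L^{\pi_1}=0$. The form $\Tr(xy)$ is invariant and nondegenerate on $L$, so the coinvariants of $L$ vanish too. By (F3), $\Swan(L)=h^1_c(\G_m,L)$. For the inclusion $j:\G_m\to\A^1$, the sheaf $j_*L/j_!L$ is $L^{I(0)}$ placed at $0$, and $H^0_c(\A^1,j_*L)=0$. Hence $L^{I(0)}$ injects into $H^1_c(\G_m,L)$, and it suffices to prove that $\dim L^{I(0)}\ge d-1$.

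As $V$ is tame at $0$, the space $L^{I(0)}$ is the fixed space of a topological generator $\gamma$ of $I(0)/P(0)$. Choose $E_i$ in our orbit, and let $c$ be the length of its $\gamma$-orbit. Then $\gamma^c$ induces an automorphism of the matrix algebra $E_i$, which is conjugation by some $d\times d$ matrix. The centralizer of such a matrix has dimension at least $d$. So $\gamma^c$ fixes pointwise a subspace of $E_i^0$ of dimension $d-1$. The map $x\mapsto\sum_{k=0}^{c-1}\gamma^kx\gamma^{-k}$ sends this subspace into $L^{I(0)}$. It is injective, because the $c$ terms lie in different summands of $L$.
\end{proof}

\subsection*{2B. A case of equality}
Suppose that $Q\le\bigotimes_i\GL(A_i)$. Let $R_i$ be a Sylow $p$-subgroup of the preimage in $\SL(A_i)$ of the image of $Q$ in $\PGL(A_i)$. Then $R_i$ is a finite $p$-group with the same image in $\PGL(A_i)$ as $Q$. In particular, $E_i^Q=\End_{R_i}(A_i)$.

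\begin{lem}\label{equal}
Suppose that equality holds in Lemma \ref{upper}, with $n=2$ and $d_1=d_2=d$. Assume that $d=2$, or that $d=3$ and $p$ is odd. Then either $m=1$ and $p=d$, or $m=d$ and $p>d$.
\end{lem}

\begin{proof}
The $Q$-modules $V$ and $E_1$ have the same character, and so are isomorphic. If $R_1$ is irreducible on $A_1$, then $d$ is a power of $p$, so $p=d$, and $m=1$ by Schur's lemma.

Otherwise the constituents of $A_1$ have $p$-power degree less than $d$, so they are linear characters $\alpha_1,\ldots,\alpha_d$. Then $V$ is the sum of the $d^2$ characters $\alpha_i/\alpha_j$ of $Q$. Thus $Q$ is abelian, and (F5) applies. The $\alpha_i$ are not all equal, since $W>0$. If $\alpha_i=\alpha_j$ with $i\neq j$, then for $\alpha_k\neq\alpha_i$ the nontrivial character $\alpha_i/\alpha_k=\alpha_j/\alpha_k$ occurs twice, contrary to (F5). So the $\alpha_i$ are distinct and $m=d$. Finally $p\nmid W=d(d-1)$, whence $p>d$.
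\end{proof}

\subsection*{2C. Indecomposability}

\begin{prop}\label{dec}
If $\sH$ is tensor decomposable, then either $(D,m)=(4,1)$ and $p=2$, or $(D,m)=(4,2)$ and $p\geq 3$.
\end{prop}

\begin{proof}
Here $n=2$ and each of $E_1,E_2$ is an orbit, so $w(E_i)=w(E_i^0)\ge(d_i-1)W$ by Lemma \ref{lower}. Substituting this in Lemma \ref{upper} and cancelling $W$, we obtain the first inequality in
$$\frac{2}{d_1d_2}\ \ge\ \frac{d_1-1}{d_1^2}+\frac{d_2-1}{d_2^2}\ \ge\ \frac1{d_1^2}+\frac1{d_2^2}\ \ge\ \frac2{d_1d_2}.$$
Thus $d_1=d_2=2$, and equality holds in Lemma \ref{upper}. Now apply Lemma \ref{equal}.
\end{proof}

\section{Tensor induction}

In \S\S3A--3C we assume that $V=A_1\otimes\cdots\otimes A_n$ is tensor induced, and that $\pi_1$ permutes the factors transitively. We write $d$ for their dimension, so that $D=d^n$, and put $L:=\bigoplus_{i=1}^nE_i^0$.

\subsection*{3A. The case when wild inertia moves a factor}

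\begin{prop}\label{moves}
If $Q$ permutes the factors nontrivially, then $(D,m)=(4,3)$ and $p=2$.
\end{prop}

\begin{proof}
For $g\in Q$, the number $|\Tr(g|V)|^2$ is the trace of $g$ on $\End(V)=\bigotimes_iE_i$. This trace is a product over the cycles of $g$ on the factors. A cycle of length $c$ through $E_i$ contributes $\Tr(g^c|E_i)$, which is a sum of $d^2$ roots of unity. If $g$ moves a factor, there are at most $n-1$ cycles, and so $|\Tr(g|V)|\le d^{n-1}$. Such $g$ make up a proportion at least $1-1/p$ of the $p$-group $Q$. Hence
$$W=\frac1{|Q|}\sum_{g\in Q}\bigl(D-\mathrm{Re}\,\Tr(g|V)\bigr)\ge(1-1/p)(d-1)d^{n-1}.$$
On the other hand, the $n$-dimensional permutation representation $M$ of $\pi_1$ on the factors is not tame at $\infty$. So $\Swan(M)\ge1$, and $W\le w(M)$ by \eqref{slope}. Altogether,
$$2^{n-2}\le(1-1/p)(d-1)d^{n-1}\le W\le w(M)\le n-1\le2^{n-2}.$$
Equality holds throughout, so $p=d=2$, $n\le3$, and $W=w(M)=n-1$. The last equality says that the $2$-group $Q$ is transitive on the factors. Hence $n=2$ and $W=1$.
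\end{proof}

\subsection*{3B. The case when wild inertia fixes every factor}
Suppose now that $Q\le\bigotimes_i\GL(A_i)$. The action on the set of factors is then tame at $0$ and $\infty$. By (F4), $p\nmid n$ and $I(\infty)$ is transitive on the factors. As $I(\infty)$ normalizes $P(\infty)$, the number $u:=w(E_i)$ does not depend on $i$, and $w(L)=nu$. Lemma \ref{upper} says that $u/d^2\le W/d^n$. Together with Lemma \ref{lower}, this gives
\begin{equation}\label{key}
d-1\ \le\ \Swan(L)\ \le\ \frac{nu}{W}\ \le\ \frac{n}{d^{\,n-2}}.
\end{equation}
If $\Swan(L)=n/d^{n-2}$, then equality holds in Lemma \ref{upper}.

\begin{prop}\label{fixes}
If $Q$ fixes every factor, then $(d,n)$ is $(2,2)$, $(3,2)$, or $(2,3)$.
\end{prop}

\begin{proof}
By \eqref{key}, $(d-1)d^{n-2}\le n$. The only other solution with $d,n\ge2$ is $(d,n)=(2,4)$. In that case $p$ is odd, and equality holds in Lemma \ref{upper}. So for every $g\in Q$, in the notation of the proof of that lemma,
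$$\Tr(g|V)/D=|\Tr(g_1)|^2/4\in\{0,1\}.$$
But $\Tr(g_1)$ is a sum of two roots of unity of odd order, and so is nonzero. Therefore $\Tr(g|V)=D$ for all $g\in Q$, contrary to $W>0$.
\end{proof}

\subsection*{3C. Ranks 4, 8, and 9}
The ranks $D\neq4,8,9$ are now dealt with. In the remaining ranks we still have to find $m$ and $p$.

\begin{prop}\label{small}
If $Q$ fixes every factor, then $(D,m)$ and $p$ appear together in the table of Theorem \ref{main}.
\end{prop}

\begin{proof}
By Proposition \ref{fixes}, \eqref{key}, and the integrality of $\Swan(L)$, there are two cases.

\smallskip
(i) \emph{$n=2$, $d\in\{2,3\}$, and $\Swan(L)=2$.} Here $p$ is odd and equality holds in Lemma \ref{upper}. By Lemma \ref{equal}, the type is $(4,2)$ with $p\ge3$, or $(9,1)$ with $p=3$, or $(9,3)$ with $p\ge5$.

\smallskip
(ii) \emph{$n\in\{2,3\}$, $d=2$, and $\Swan(L)=1$.} Since $u>0$, none of the groups $R_i$ of \S2B is scalar. If $R_i$ is irreducible on $A_i$, then $u=3$, and otherwise $u=2$. So either $u=3$ and $p=2$, or $u=2$ and every $R_i$ is diagonalizable. In the latter case $Q$ is diagonalizable on $V$, hence abelian.

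Suppose that $m=0$. Then $2^n=W\le nu$ by \eqref{key}. So either $n=2$ and $p$ is odd, or $n=u=3$ and $p=2$. These are the columns $(4,0)$ and $(8,0)$.

Suppose that $m>0$. An element of $Q$ that acts trivially on $L$ commutes with every $E_i$, so it is a scalar. As it fixes $V^Q\neq0$, it is the identity. Thus $P(\infty)$ has the same kernel on $L$ as on $V$, and by (F2) the largest slope of $L$ is $1/W$. The part of $L$ of any given positive slope contributes a positive integer to $\Swan(L)=1$, so $L$ has no other positive slope. Hence $nu=w(L)=W<2^n$. This forces $n=3$, $u=2$, and $W=6$. Then $Q$ is abelian, and $p\nmid6$ by (F5). This is the column $(8,2)$.
\end{proof}

\subsection*{3D. Proof of Theorem \ref{main}}
By Proposition \ref{dec}, $V$ is not tensor decomposable. Suppose that it is tensor induced. Then $\pi_1$ is transitive on the factors, for otherwise the product of the factors in one orbit and the product of the others would give a tensor decomposition. Propositions \ref{moves} and \ref{small} now place $(D,m)$ and $p$ in the table, contrary to the hypothesis.

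Since $V$ is irreducible by (F1), it remains to see that $\det V$ has finite order. On $I(0)$ it is $\prod_i\chi_i$, and on $P(\infty)$ it factors through the finite group $Q$. So some positive power of $\det V$ is trivial on both $I(0)$ and $P(\infty)$. By (F4), that power is trivial. \qed

\begin{thebibliography}{Ka-ESDE}

\bibitem[FG]{FG}
Frenkel, E., and Gross, B. H., A rigid irregular connection on the projective line, {\it Ann. of Math.} {\bf 170} (2009), 1469--1512.

\bibitem[GT]{GT}
Guralnick, R. M., and Tiep, P. H., Symmetric powers and a problem of Koll\'ar and Larsen, {\it Invent. Math.} {\bf 174} (2008), 505--554.

\bibitem[Har]{Har}
Harbater, D., Abhyankar's conjecture on Galois groups over curves, {\it Invent. Math.} {\bf 117} (1994), 1--25.

\bibitem[HNY]{HNY}
Heinloth, J., Ng\^o, B. C., and Yun, Z., Kloosterman sheaves for reductive groups, {\it Ann. of Math.} {\bf 177} (2013), 241--310.

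\bibitem[Ka-ESDE]{Ka-ESDE}
Katz, N. M., {\it Exponential sums and differential equations}, Annals of Mathematics Studies {\bf 124}, Princeton Univ. Press, 1990.

\bibitem[Ka-GKM]{Ka-GKM}
Katz, N. M., {\it Gauss sums, Kloosterman sums, and monodromy groups}, Annals of Mathematics Studies {\bf 116}, Princeton Univ. Press, 1988.

\bibitem[KRLT]{KRLT}
Katz, N. M., Rojas-Le\'on, A., and Tiep, P. H., A rigid local system with monodromy group the big Conway group $2.\mathsf{Co}_1$ and two others with monodromy group the Suzuki group $6.\mathsf{Suz}$, {\it Trans. Amer. Math. Soc.} {\bf 373} (2020), 2007--2044.

\bibitem[KT1]{KT1}
Katz, N. M., and Tiep, P. H., Monodromy groups of certain Kloosterman and hypergeometric sheaves, arXiv:2005.09051. Published as: Monodromy groups of Kloosterman and hypergeometric sheaves, {\it Geom. Funct. Anal.} {\bf 31} (2021), 562--662. Numbered references are to the arXiv version of May 2020.

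\bibitem[KT2]{KT2}
Katz, N. M., and Tiep, P. H., {\it Exponential sums, hypergeometric sheaves, and monodromy groups}, Annals of Mathematics Studies {\bf 220}, Princeton Univ. Press, 2025.

\bibitem[KT3]{KT3}
Katz, N. M., and Tiep, P. H., Condition (S+) in ranks 4, 8, and 9, {\it J. Pure Appl. Algebra} {\bf 228} (2024), no. 9, 107679.

\bibitem[Such]{Such}
\v{S}uch, O., Monodromy of Airy and Kloosterman sheaves, {\it Duke Math. J.} {\bf 103} (2000), 397--444.

\end{thebibliography}
\end{document}
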